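\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{sett}[thm]{Setup}
\numberwithin{equation}{section}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\one}{{\bf 1}}

\title[Brown--Erd\H{o}s--S\'os Configurations and Property Testing]
{Failure of the Removal Lemma for Brown--Erd\H{o}s--S\'os Configurations
and Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The first case of the Brown--Erd\H{o}s--S\'os conjecture, the $(6,3)$-theorem,
follows from a removal lemma. We show that the corresponding lemma for the
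next case is false. There are linear triple systems of constant density in
which only $o(n^3)$ sets of four edges lie on seven vertices.
Moreover, for every $e\ge4$, no algorithm with a bounded number of adaptive
queries can find $e$ edges on $e+3$ vertices in all dense linear systems.
The absence of such edges is testable with one-sided error exactly when $e=3$.
The proof rests on a parity obstruction built from Paley tournaments.
The conjecture itself remains open.
\end{abstract}
\maketitle

\section{Introduction}
Removal lemmas grew out of a question on triple systems.
A triple system is {\bf linear} if any two edges share at most one vertex.
A {\bf $(v,e)$-configuration} is a set of $e$ edges covering at most $v$ vertices.
The conjecture named after Brown, Erd\H{o}s and S\'os \cite{BES} says that, for each
$e\ge3$, a triple system on $N$ vertices with no $(e+3,e)$-configuration has
$o(N^2)$ edges. It is well known that the linear case implies the general one.
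Ruzsa and Szemer\'edi \cite{RuSz} settled $e=3$ by what is now called the
triangle removal lemma. That lemma gives more than existence.
A dense linear system has $\Omega(N^3)$ many $(6,3)$-configurations,
and one of them can be found by inspecting boundedly many random pairs of vertices.

The removal lemma was later extended to hypergraphs by Gowers \cite{G} and by
Nagle, R\"odl, Schacht and Skokan \cite{NRS,RSk}, and to infinite forbidden
families by Ishigami \cite{I} and by R\"odl and Schacht \cite{RSch}.
The conjecture, however, is still open for every $e\ge4$.
S\'ark\"ozy and Selkow \cite{SaSe} proved it with $e+2+\lfloor\log_2e\rfloor$
in place of $e+3$. Solymosi and Solymosi \cite{SoSo} improved the case $e=10$, and
Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} reached
$e+O(\log e/\log\log e)$. All three proofs use regularity or removal lemmas.
The conjecture holds for subsets of group tables \cite{So,NST}.
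For constructions concerning $(9,6)$-configurations, see \cite{GSgrid,KSW}.

It is natural to hope that the remaining cases come from a removal lemma too.
A linear system has $O(N^3)$ many $(7,4)$-configurations. A random one of constant
density has $\Omega(N^3)$ of them. So does every dense subset of the table of a cyclic
group, by the multidimensional Szemer\'edi theorem.
We show that this fails for general linear systems.

Below, a {\bf system of order $n$} is a linear triple system on three fixed parts
$V_1,V_2,V_3$ of $n$ vertices each, in which every edge meets all three parts.
In other words, it is a partial Latin square.

\begin{thm}[No removal lemma for $(7,4)$-configurations]\label{count}
There is $c>0$ such that, for all sufficiently large $n$, some system of order $n$
contains at least $cn^2$ edge-disjoint $(7,4)$-configurations, while the total
number of its $(7,4)$-configurations is at most
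\[
n^3\exp\left(-c\Big(\frac{\log n}{\log\log n}\Big)^{1/5}\right).
\]
\end{thm}

Rare configurations might still be easy to find. One could start from a few
vertices and repeatedly pass from a pair to the third vertex of its edge, thereby
reaching tuples which are far from uniformly distributed.
Our principal result rules this out, for all $e\ge4$.
A {\bf query} is a pair of vertices. Its answer is the edge containing the pair, or the
information that there is none. An algorithm {\bf sees} the edges that it receives as answers.

\begin{thm}[No local search for Brown--Erd\H{o}s--S\'os configurations]\label{local}
For every $e\ge4$ there is $\varepsilon>0$ such that the following holds for all
$Q\ge1$, all $\eta>0$ and all sufficiently large $n$.
There is a probability distribution on systems of order $n$ with two properties.
\begin{itemize}
\item[(i)] Every system in its support contains at least $\varepsilon n^2$
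edge-disjoint $(e+3,e)$-configurations.
\item[(ii)] For every adaptive randomized algorithm making at most $Q$ queries,
the probability that it sees an $(e'+3,e')$-configuration for some $e'\ge4$ is at
most $\eta$.
\end{itemize}
\end{thm}

Taking $e=4$, we get one absolute density at which none of these configurations
can be found with boundedly many queries.
Our systems do contain the configurations, so we neither prove nor disprove
the conjecture. What follows is that no proof of it, for any $e\ge4$, can yield a
search procedure with boundedly many queries, as the proof for $e=3$ does.
Both theorems will be derived from Theorem \ref{main}, which concerns weighted
systems.

\section{Testability}
The notion of property testing is due to Rubinfeld and Sudan \cite{RuSu}, and its
study for graphs began with Goldreich, Goldwasser and Ron \cite{GGR}.
A recent survey is \cite{GSsurvey}.
A linear system has fewer than $N^2$ edges. We therefore measure distance on the
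scale $N^2$, and we access the input by the pair queries described above.

\begin{df}[$\varepsilon$-far]
For $e\ge3$, let ${\mathcal P}_e$ be the property of containing no
$(e+3,e)$-configuration. A linear triple system on $N$ vertices is
{\bf $\varepsilon$-far} from ${\mathcal P}_e$ if more than $\varepsilon N^2$ of
its edges must be deleted to obtain ${\mathcal P}_e$.
\end{df}

\begin{df}[One-sided test]
We call ${\mathcal P}_e$ {\bf testable with one-sided error} if for each
$\varepsilon>0$ there is $Q$ such that, for every $N$, some randomized algorithm
with at most $Q$ queries does the following on linear systems with $N$ vertices.
It always accepts a system with ${\mathcal P}_e$, and it rejects an
$\varepsilon$-far system with probability at least $0.9$.
\end{df}

\begin{thm}\label{test}
Let $e\ge3$. Then ${\mathcal P}_e$ is testable with one-sided error if and only if $e=3$.
\end{thm}
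\begin{proof}
{\bf [A test for $e=3$]}
This half is the argument of \cite{RuSz}. The triangle removal lemma gives
$\delta>0$ such that a graph on $N$ vertices with at least $\varepsilon N^2/3$
edge-disjoint triangles has at least $\delta N^3$ triangles.
If $N<1/\delta$, query all pairs. Otherwise choose $\lceil3/\delta\rceil$ random
triples of vertices and query the pairs inside each.
Reject if a $(6,3)$-configuration is seen.

An $\varepsilon$-far system has at least $\varepsilon N^2/3$ edge-disjoint
$(6,3)$-configurations. By linearity, each consists of three edges meeting
pairwise in three distinct vertices. These vertices form edge-disjoint triangles in the
graph of covered pairs. That graph therefore has at least $\delta N^3$ triangles.
At most $N^2/6$ of them are edges of the system, and the sides of any other one lie in
a $(6,3)$-configuration. For $N\ge1/\delta$ each random triple thus leads to rejection with
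probability at least $\delta$, and $(1-\delta)^{3/\delta}<0.1$.

{\bf [No test for $e\ge4$]}
A one-sided test cannot reject unless it has seen an $(e+3,e)$-configuration.
Indeed, the system consisting of the seen edges would otherwise have
${\mathcal P}_e$ and would give the same answers.
The systems in Theorem \ref{local} have $3n$ vertices and are
$(\varepsilon/10)$-far from ${\mathcal P}_e$. Taking $\eta=1/2$, we find that
no number $Q$ of queries is enough.
\end{proof}

Alon and Shapira \cite{AS} proved that all monotone properties of graphs are testable
with one-sided error. The same is true for uniform hypergraphs in the dense model
\cite{I,RSch}; see also Austin and Tao \cite{AT}.
Theorem \ref{test} shows that there is no such result for linear triple systems,
even for a property defined by finitely many forbidden subsystems with four edges.
The restriction to one-sided error matters. If the conjecture holds for $e$, then
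${\mathcal P}_e$ has a two-sided test which, for large $N$, merely estimates the
number of edges.

\section{Statement of the Main Theorem}
\begin{sett}
Finite sets carry the uniform probability measure, and $\one[\,\cdot\,]$ is the
indicator of an event. The vertices in the first, second and third part of a
tripartite system are called {\bf rows}, {\bf columns} and {\bf symbols}.
An edge is written $xyz$, in this order.
\end{sett}

\begin{df}[Kernels]
A {\bf kernel} is a function $w:\Omega_1\times\Omega_2\times\Omega_3\to[0,\infty)$,
with each $\Omega_i$ finite and nonempty, whose average over any one variable is at
most $1$ for all values of the other two.
Its {\bf mass} is $\Ex w$, and its {\bf size} is $M=\max_i|\Omega_i|$.
Note that $w\le M$.
\end{df}

\begin{df}[Peelable systems and their densities]
Let $C$ be a finite tripartite linear triple system, possibly with isolated vertices.
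It is {\bf peelable} if its edges can be ordered so that each one has a vertex
lying in no earlier edge.
Given a kernel $w$, assign to every vertex $v$ in the $i$th part of $C$ an independent
random {\bf label} ${\bf v}\in\Omega_i$, and put
\[
W_C:=\prod_{xyz\in C}w(\bx,\by,\bz),\qquad t(C,w):=\Ex W_C .
\]
Labels are always printed in bold.
\end{df}

\begin{df}[Diamonds]
The {\bf standard diamond} has seven distinct vertices and the edges
\begin{equation}\label{diamond}
xyz,\qquad x'y'z,\qquad xy'u,\qquad x'yu'.
\end{equation}
A {\bf diamond} is a system obtained from it by permuting the parts cyclically.
\end{df}

\begin{thm}[Main Theorem]\label{main}
\mbox{}
\begin{itemize}
\item[(i)] For all $Q\ge1$ and $\delta>0$ there is a kernel $w$ of mass at least
$10^{-3}$ with the following property. If $C$ is peelable, has at most $Q$ edges and contains
an $(e+3,e)$-configuration for some $e\ge4$, then $t(C,w)\le\delta$.
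\item[(ii)] For every sufficiently large integer $R$ there is a kernel $w$ of mass at
least $700^{-3}$ and size $\exp(O(R^5\log R))$ such that $t(D,w)\le2^{-R}$ for every
diamond $D$.
\end{itemize}
\end{thm}

Here is the basic idea. Let the rows and columns be the vectors in $\Z_q^q$, with $q$ odd.
Let a symbol be a map $\bx\mapsto\by$ which keeps one coordinate, $\by_j=\bx_j$,
and reflects the others, $\by_i=\gamma_i-\bx_i$.
A constant fraction of all pairs agree in some coordinate, and so are joined by a symbol.
If one symbol sends $\bx$ to $\by$ and $\bx'$ to $\by'$, then $\bx-\by'$ and $\bx'-\by$
differ only by a sign in coordinate $j$.
Now retain only the pairs whose difference has an even number of negative coordinates.
Then $(\bx,\by')$ and $(\bx',\by)$ cannot both be retained unless $\bx_j=\bx'_j$,
which has probability $1/q$.

For (ii) we amplify this by a majority vote, in the manner of the niveau sets of
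K\v{r}\'{\i}\v{z} \cite{K} and Ruzsa \cite{Ru}.
For (i) we must prevent the equality $\bx_j=\bx'_j$ from being forced by the other edges
of $C$. We do so by letting each symbol also permute the coordinates.

\section{Definition of the Paley Kernel and the Parity Lemma}\label{paley}
Fix a prime $q\equiv3\pmod4$, and let $\chi$ be the quadratic character of $\F_q$.
Thus $\chi(0)=0$ and $\chi(-1)=-1$.
Let $\Phi$ be the set of maps $a\mapsto\alpha a+\beta$ on $\F_q$ with $\chi(\alpha)=-1$.
These maps reverse the arcs of the Paley tournament.
The set $\Phi$ is closed under inverses, and $|\Phi|=q(q-1)/2$.
Let $m=2h+1$ be odd. In this section and in Lemma \ref{mainlemma},
asymptotic notation refers to $m\to\infty$ with $q$ fixed.

\begin{df}[Labels]
Let $\Omega_1=\Omega_2:=\F_q^m$. An element $\bz\in\Omega_3$ consists of an involution
$\sigma$ of $[m]=\{1,\dots,m\}$ with exactly one fixed point $j=j(\bz)$, together with
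maps $\varphi_i$ for $i\in[m]$. We require that $\varphi_j$ is the identity, and that
$\varphi_i\in\Phi$ and $\varphi_{\sigma(i)}=\varphi_i^{-1}$ for $i\ne j$.
Such a $\bz$ acts on $\F_q^m$ as an involution by
\[
(\bz\bx)_{\sigma(i)}:=\varphi_i(\bx_i)\qquad(i\in[m]).
\]
\end{df}

\begin{df}[Paley kernel]
For $\bx,\by\in\F_q^m$ and $s\in\{-1,0,1\}$, let
\[
I_s:=\{i\in[m]:\chi(\bx_i-\by_i)=s\},\qquad m_s=m_s(\bx,\by):=|I_s|.
\]
With $p_0:=1/q$ and $p_1=p_{-1}:=(q-1)/(2q)$, put
\[
S(\bx,\by):=\sum_s\frac{(m_s-p_sm)^2}{p_sm},\qquad
w_0(\bx,\by,\bz):=\frac{q^m}6\,\one[\by=\bz\bx]\,\one[S(\bx,\by)\le4].
\]
\end{df}

\begin{lemma}[The symbols joining a pair]\label{fibre}
There is $\bz$ with $\bz\bx=\by$ if and only if $m_1$ and $m_{-1}$ are even.
In that case a uniformly random such $\bz$ is obtained as follows.
On each $I_s$, choose independently a uniform involution with at most one fixed point.
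Then, for each orbit $\{i,i'\}$ of size two, choose $\varphi_i$ independently and
uniformly among the maps in $\Phi$ satisfying
\begin{equation}\label{swap}
\varphi_i(\bx_i)=\by_{i'},\qquad\varphi_i(\by_i)=\bx_{i'}.
\end{equation}
There is one such map if $s\ne0$, and there are $(q-1)/2$ if $s=0$.
\end{lemma}
\begin{proof}
The equation $\bz\bx=\by$ says that $j(\bz)\in I_0$ and that (\ref{swap}) holds on every
orbit of size two. If $i\in I_0$, then (\ref{swap}) requires $i'\in I_0$, and in that case
every slope gives exactly one solution. If $i\notin I_0$, then the only affine solution has slope
$(\by_{i'}-\bx_{i'})/(\bx_i-\by_i)$. This is a nonsquare exactly when $i$ and $i'$ lie in
the same $I_s$. So $\sigma$ must preserve the three sets and have its fixed point in $I_0$.
All such $\sigma$ admit the same number of choices for the maps.
\end{proof}

\begin{lemma}\label{kernel}
For all large odd $m$, the function $w_0$ is a kernel of mass at least $1/10$.
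\end{lemma}
\begin{proof}
Each $\bz$ is a bijection, so the averages over $\bx$ and over $\by$ are at most $1/6$.
The average over $\bz$ is $\rho\,\one[S\le4]/6$, where
$\rho(\bx,\by):=q^m\Prob_\bz[\bz\bx=\by]$.
This $\rho$ is the density of the law of $(\bx,\bz\bx)$ with respect to the uniform
law on pairs. By Lemma \ref{fibre} it depends only on $(m_s)_s$. Hence it equals the ratio
of the probabilities of $(m_s)_s$ under the two laws.

Under the uniform law, $(m_s)_s$ is multinomial with $m$ trials and probabilities
$(p_s)_s$. Under the law of $(\bx,\bz\bx)$, the $h$ orbits of size two fall into the sets
$I_s$ independently with the same probabilities. There $(\lfloor m_s/2\rfloor)_s$ is
multinomial with $h$ trials.
Suppose that $S\le4$ and that $m_1,m_{-1}$ are even. By Stirling's formula the two
probabilities are, uniformly,
\[
\frac{(1+o(1))\exp(-S/2)}{2\pi m\sqrt{p_{-1}p_0p_1}}
\quad\mbox{and}\quad
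\frac{(1+o(1))\exp(-S/4)}{2\pi h\sqrt{p_{-1}p_0p_1}}.
\]
Therefore $\rho=(2+o(1))\exp(S/4)<6$. If $m_1$ or $m_{-1}$ is odd, then $\rho=0$.
So $w_0$ is a kernel.

Its mass is $\Prob[S(\bx,\bz\bx)\le4]/6$. By the central limit theorem,
$S(\bx,\bz\bx)/2$ tends in law to a chi-square variable with two degrees of freedom.
The mass thus tends to $(1-\exp(-1))/6>1/10$.
\end{proof}

\begin{lemma}[Parity Lemma]\label{parity}
If $w_0$ is positive on the labels of all four edges in {\rm(\ref{diamond})},
then $\bx_j=\bx'_j$ for $j=j(\bz)$.
\end{lemma}
\begin{proof}
We have $\bx=\bz\by$ and $\by'=\bz\bx'$. For $i\ne j$ this gives
\[
\chi(\bx_{\sigma(i)}-\by'_{\sigma(i)})
=\chi\big(\varphi_i(\by_i)-\varphi_i(\bx'_i)\big)=\chi(\bx'_i-\by_i).
\]
At the fixed point,
$\chi(\bx_j-\by'_j)=\chi(\bx_j-\bx'_j)=-\chi(\bx'_j-\by_j)$.
If $\bx_j\ne\bx'_j$, it follows that $m_1(\bx,\by')$ and $m_1(\bx',\by)$ differ by exactly
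one. But $\by'=\bu\bx$ and $\by=\bu'\bx'$, so both numbers are even by Lemma \ref{fibre}.
\end{proof}

\section{Lemmas and Their Proofs}
\begin{lemma}[Reduction to diamonds]\label{reduce}
Let $C$ be a tripartite linear system.
\begin{itemize}
\item[(a)] After a cyclic permutation of the parts, every $(7,4)$-configuration in $C$ has the
form {\rm(\ref{diamond})}, where the vertices are distinct except that possibly $u=u'$.
\item[(b)] If $C$ is peelable and contains an $(e+3,e)$-configuration with $e\ge4$,
then it contains a diamond.
\item[(c)] If $C$ is peelable, then $t(C,w)\le1$ for every kernel $w$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider the numbers of vertices covered in the three parts. By linearity any two of
them have product at least $4$, and their sum is at most $7$.
So two of them equal $2$, say for the rows and the columns, and the third is at most $3$.
All four row-column pairs are then used, and two of the edges share their symbol.
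These two edges share no other vertex.

(b) Subsystems of $C$ are peelable. Deleting the last edge of the configuration uncovers
at least one vertex. Repeating this, we reach a peelable $(7,4)$-configuration.
In it $u\ne u'$, since otherwise every vertex would have degree two.

(c) Average over the label of a vertex that lies only in the last edge, and repeat.
\end{proof}

\begin{lemma}[Symmetrization]\label{symm}
Let $w'$ be a kernel of mass $\mu$ and size $M$. There is a kernel $w$ of mass $\mu^3$ and
size at most $M^3$ such that $t(C,w)\le t(C',w')$ whenever $C$ is peelable and $C'$ arises
from $C$ by a cyclic permutation of the parts.
\end{lemma}
\begin{proof}
Use $\Omega_1\times\Omega_2\times\Omega_3$ as the label set of each part, and put
\[
w({\bf a},{\bf b},{\bf c}):=
w'({\bf a}_1,{\bf b}_2,{\bf c}_3)\,w'({\bf b}_1,{\bf c}_2,{\bf a}_3)\,
w'({\bf c}_1,{\bf a}_2,{\bf b}_3).
\]
The three factors involve disjoint sets of coordinates, so all averages factorize.
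In particular $t(C,w)$ is the product of the three numbers $t(C',w')$, each of which is
at most $1$.
\end{proof}

We next estimate the joint distribution of boundedly many coordinates of the labels,
weighted by $W_C$, for the kernel $w_0$. Let $U$ be the set of all rows and columns of $C$,
and let $d(z)$ be the degree of a symbol $z$.

\begin{df}[Patterns]
A {\bf pattern} $T$ for $C$ consists of the following data:
\begin{itemize}
\item a set $A\subset[m]$, and a value $a_i(v)\in\F_q$ for all $i\in A$ and $v\in U$;
\item for each symbol $z$, a set $A_z\subset A$, an involution $\sigma_z$ of $A_z$, and
maps $\varphi_{z,i}$ for $i\in A_z$.
\end{itemize}
Here $\varphi_{z,i}$ is the identity if $\sigma_z(i)=i$. Otherwise
$\varphi_{z,i}\in\Phi$ and $\varphi_{z,\sigma_z(i)}=\varphi_{z,i}^{-1}$.
We require, for every edge $xyz$ of $C$ and every $i\in A_z$, that
\begin{equation}\label{consistent}
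a_{\sigma_z(i)}(y)=\varphi_{z,i}(a_i(x)),\qquad
a_{\sigma_z(i)}(x)=\varphi_{z,i}(a_i(y)).
\end{equation}
The pattern {\bf holds} for a labelling of $C$ if ${\bf v}_i=a_i(v)$ for all $i\in A$ and
$v\in U$, and the label of each symbol $z$ restricts on $A_z$ to $\sigma_z$ and
$(\varphi_{z,i})_i$. We write $\one_T$ for the indicator of this event.

Let $\ell(T)$ be the total number of orbits of all the $\sigma_z$, and let $b(T)$ be the
number of those of size two. Put
\[
\omega_C(T):=q^{-|U||A|+\sum_zd(z)|A_z|}\,|\Phi|^{-b(T)}.
\]
\end{df}

\begin{lemma}[Main Lemma]\label{mainlemma}
Fix $q$, a peelable system $C$ and an integer $K$. For the kernel $w_0$ we have,
uniformly over all patterns $T$ for $C$ with $|A|\le K$,
\[
\Ex[W_C\one_T]\le(1+o(1))\,\omega_C(T)\,m^{-\ell(T)}.
\]
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $C$, for all $K$ at once.
The claim is trivial if there are no vertices.
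Otherwise $C$ has a vertex of degree at most one.
Delete it, together with its edge if it has one, and call the resulting peelable system $C'$.
Deleting the data of this vertex from $T$ gives a pattern $T'$ for $C'$.
We fix the labels of $C'$ and average over the label of the deleted vertex.

We will use the following fact. A uniform involution with at most one fixed point on a set
of size $N>2r$ contains $r$ prescribed orbits with probability at most $(N-2r)^{-r}$.

\smallskip
(Case 1) {\em The vertex is an isolated row or column.}
Its label has the prescribed values on $A$ with probability $q^{-|A|}$.
Also $\omega_C(T)=q^{-|A|}\omega_{C'}(T')$ and $\ell(T)=\ell(T')$.
The claim follows from the induction hypothesis.

\smallskip
(Case 2) {\em The vertex is an isolated symbol $z$.}
Let $\sigma_z$ have $r$ orbits, of which $b$ have size two.
The label of $z$ agrees with $T$ with probability at most $(1+o(1))m^{-r}|\Phi|^{-b}$.
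This suffices, because $\omega_C(T)=|\Phi|^{-b}\omega_{C'}(T')$ and $\ell(T)=\ell(T')+r$.

\smallskip
(Case 3) {\em The vertex is a symbol $z$ in a single edge $xyz$.}
Define $r$ and $b$ as in Case 2.
We may assume that $S(\bx,\by)\le4$ and that some $\bz$ maps $\bx$ to $\by$,
since $W_C=0$ otherwise. Then $m_s=(p_s+o(1))m$ for each $s$.
As $w_0$ is a kernel and is constant on the $\bz$ with $\bz\bx=\by$,
\[
\Ex_\bz\big[w_0(\bx,\by,\bz)\,\one[\bz\mbox{ agrees with }T]\big]
\le\Prob[\bz\mbox{ agrees with }T\mid\bz\bx=\by].
\]
We evaluate the right side by Lemma \ref{fibre}.
It vanishes unless each prescribed orbit lies within one set $I_s$, and within $I_0$ if it is
a fixed point. Up to a factor $1+o(1)$, a fixed point contributes at most $q/m$.
An orbit of size two, together with its map, contributes at most
\[
\frac1{p_1m}=\frac{q^2}{|\Phi|m}\quad\mbox{in }I_{\pm1},\qquad\qquad
\frac1{p_0m}\cdot\frac2{q-1}=\frac{q^2}{|\Phi|m}\quad\mbox{in }I_0.
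\]
So the right side is at most $(1+o(1))\,q^{|A_z|}|\Phi|^{-b}m^{-r}$.
This suffices, because $\omega_C(T)=q^{|A_z|}|\Phi|^{-b}\omega_{C'}(T')$ and
$\ell(T)=\ell(T')+r$.

\smallskip
(Case 4) {\em The vertex is a column $y$ in a single edge $xyz$.}
The case of a row is the same, since $\by=\bz\bx$ is equivalent to $\bx=\bz\by$.
Averaging over $\by$ gives
\begin{equation}\label{substitute}
\Ex[W_C\one_T]\le\Ex\big[W_{C'}\,\one[T\mbox{ holds with }\by:=\bz\bx]\big].
\end{equation}
Put $B:=A\setminus A_z$, $U':=U\setminus\{y\}$ and $d':=d(z)-1$. By definition,
\begin{equation}\label{weights}
\omega_C(T)=q^{-|B|}\omega_{C'}(T'),\qquad\ell(T)=\ell(T').
\end{equation}

Take a labelling that contributes to the right side of (\ref{substitute}), and let
$\sigma$ be the involution in $\bz$. The set $A^+:=A\cup\sigma(B)$ is invariant under
$\sigma$. Extend $T'$ to $T^+$ by recording the labels of $U'$ and of $z$ on all of $A^+$.
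The data of the other symbols are left as they are.
Since $W_{C'}>0$, the equations (\ref{consistent}) are satisfied.
So $T^+$ is a pattern for $C'$ on at most $2K$ coordinates, and it holds.
Hence (\ref{substitute}) is at most the sum of $\Ex[W_{C'}\one_{T^+}]$ over all patterns
$T^+$ which can arise in this way. We apply the induction hypothesis to each of them.

Let $r:=|A^+\setminus A|$. There are $O(m^r)$ patterns $T^+$ with a given $r$.
Each new coordinate lies in a new orbit of its own.
If $r<|B|$, then there is a further new orbit inside $B$, so $\ell(T^+)\ge\ell(T)+r+1$.
All these patterns together contribute $O(m^{-\ell(T)-1})$. This is negligible, since
$\omega_C(T)$ is bounded below in terms of $q$, $C$ and $K$.

Suppose now that $r=|B|$. Then
\[
\ell(T^+)=\ell(T)+|B|,\qquad
\omega_{C'}(T^+)=\omega_{C'}(T')\left(\frac{q^{-|U'|+2d'}}{|\Phi|}\right)^{|B|}.
\]
For each $i\in B$ there are at most $m$ choices for $\sigma(i)$ and $|\Phi|$ choices for
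$\varphi_i$. By (\ref{consistent}), these determine the values at $\sigma(i)$ of the $2d'$
rows and columns that share an edge of $C'$ with $z$.
They also determine the value of $x$, because
\[
\bx_{\sigma(i)}=\varphi_i(\by_i)=\varphi_i(a_i(y)).
\]
These $2d'+1$ vertices are distinct, as $C$ is linear. So there are at most
\[
\big(m\,|\Phi|\,q^{|U'|-2d'-1}\big)^{|B|}
\]
such patterns. Their total contribution is at most
$(1+o(1))\,q^{-|B|}\omega_{C'}(T')\,m^{-\ell(T)}$. By (\ref{weights}), this is the desired bound.
\end{proof}

The last two lemmas pass from kernels to linear systems by the usual deletion method.

\begin{df}[The random system ${\bf G}(n,w)$]
Let $w$ be a kernel of size $M\le n$. Give each vertex of $V_i$ an independent random label in
$\Omega_i$. Given the labels, make each triple $xyz$ a {\bf candidate} independently
with probability $w(\bx,\by,\bz)/n$. The edges of ${\bf G}(n,w)$ are the candidates that share
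no pair of vertices with another candidate.
\end{df}

This is a system of order $n$. If $C$ is a system of order $n$ with $k$ edges, then
\begin{equation}\label{first}
\Prob[C\subset{\bf G}(n,w)]\le t(C,w)\,n^{-k}.
\end{equation}

\begin{lemma}[Many disjoint configurations]\label{pack}
For all $e\ge4$ and $\mu>0$ there are $\varepsilon>0$ and $n_0$ with the following property.
Let $n\ge n_0$, and let $w$ be a kernel of mass at least $\mu$ and size $M\le\sqrt n$.
Then with probability at least $\varepsilon$, the system ${\bf G}(n,w)$ contains at least
$\varepsilon n^2$ edge-disjoint $(e+3,e)$-configurations.
\end{lemma}
\begin{proof}
Here $o(1)$ refers to $n\to\infty$ and is uniform in $w$.
After drawing ${\bf G}={\bf G}(n,w)$, choose a uniform maximal matching within each set of
equally labelled symbols.
Consider a tuple of distinct vertices $z<z'$ in $V_3$ and $v_0,\dots,v_e$, where the $v_i$ lie
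alternately in $V_1$ and $V_2$, starting in $V_1$.
Its {\em triples} are $\{v_{i-1},v_i,z\}$ for odd $i\in[e]$ and $\{v_{i-1},v_i,z'\}$ for even
$i\in[e]$. Call the tuple a {\em zigzag} if $z$ is matched to $z'$ and all its triples are edges of
${\bf G}$. The triples of a zigzag form an $(e+3,e)$-configuration.

Fix a tuple, and fix its labels with $\bz=\bz'$. Condition on its triples being candidates.
Each vertex outside the tuple forms a candidate with a pair from one of these triples with
probability at most $e/n$, because $w$ is a kernel. These events are independent, so none
occurs with probability at least $\exp(-3e)-o(1)$.
The probability of any further candidate inside the tuple is $O(M/n)=o(1)$.
By Chebyshev's inequality, the probability that more than $2n/|\Omega_3|$ symbols have label
$\bz$ is $o(1)$. When all three events are avoided, the triples are edges, and $z$ is matched to
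$z'$ with probability at least $|\Omega_3|/(2n)$.

For $\bz\in\Omega_3$, let $\tau(\bz)$ be the average, over the labels of $v_0,\dots,v_e$, of the
product of $w(\cdot,\cdot,\bz)$ along the path $v_0\cdots v_e$.
There are $(1/2-o(1))n^{e+3}$ tuples, and $\Prob[\bz=\bz']=1/|\Omega_3|$.
So the expected number of zigzags is at least
\[
(1/4-o(1))\exp(-3e)\,n^2\,\Ex_\bz\tau(\bz).
\]
Let $\theta=\theta(\bz)$ be the mean of $w(\cdot,\cdot,\bz)$. As long as this matrix has a
nonzero row or column with average below $\theta/4$, replace that row or column by zeros.
In total the mean drops by at most $\theta/2$. Extending the path one step at a time in the
remaining matrix gives
\[
\tau(\bz)\ge(\theta/2)(\theta/4)^{e-1}\ge(\theta/4)^e.
\]
By convexity, $\Ex_\bz\tau(\bz)\ge(\mu/4)^e$.

By linearity, a zigzag is determined by one of its edges and the position of that edge.
Thus each zigzag shares an edge with at most $e^2$ zigzags, itself included.
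Let $\nu$ be the largest number of edge-disjoint $(e+3,e)$-configurations in ${\bf G}$.
A greedy choice shows that $\Ex\nu\ge2\varepsilon n^2$ for large $n$, where
$\varepsilon:=\exp(-3e)(\mu/4)^e/(10e^2)$.
Since $\nu\le n^2$, we get $\Prob[\nu\ge\varepsilon n^2]\ge\varepsilon$.
\end{proof}

\begin{lemma}[What an algorithm can see]\label{see}
Let $w$ be a kernel of size $M\le n$ with the property in Theorem \ref{main}{\rm(i)}.
An algorithm making at most $Q$ queries to ${\bf G}(n,w)$ sees an $(e+3,e)$-configuration
for some $e\ge4$ with probability at most
\[
2^Q\left(\delta+\frac{3Q^2M^Q}n\right).
\]
\end{lemma}
\begin{proof}
By fixing its random choices, we may assume that the algorithm is deterministic.
Call a step {\em successful} if its answer is an edge not seen before.
At any other step the answer is determined by the edges already seen.
A run is therefore determined by the set $J\subset[Q]$ of successful steps and the third
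vertices returned at those steps. Fix $J$, and let $k:=|J|$. There are at most $n^k$ runs with
this $J$. By (\ref{first}), a run in which the system $C$ is seen has probability at most
$t(C,w)n^{-k}$.

In at most $3Q^2n^{k-1}$ of these runs, some successful step returns a third vertex which lies in
an edge seen earlier. Since $t(C,w)\le M^Q$, such runs have total probability at most
$3Q^2M^Q/n$. In every other run $C$ is peelable. If it contains one of the configurations,
then $t(C,w)\le\delta$, so those runs have total probability at most $\delta$.
Now sum over $J$.
\end{proof}

\section{Proofs of the Main Theorem and Its Consequences}
\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Choose a prime $q\equiv3\pmod4$ with $q>2/\delta$, and let $w_0$ be the kernel of
Section \ref{paley}.

\smallskip
{\bf [Systems containing the standard diamond]}
Let $C$ be a peelable system containing the edges (\ref{diamond}).
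Suppose that $W_C>0$, and let $j=j(\bz)$.
For each of the $d(z)$ edges through $z$, the labels of its row and its column agree in
coordinate $j$. By Lemma \ref{parity} we also have $\bx_j=\bx'_j$.
The first $d(z)$ equations concern disjoint pairs of vertices, and the last one joins two of
these pairs. So there are $q^{|U|-d(z)-1}$ possibilities for $({\bf v}_j)_{v\in U}$.

Each choice of $j$ and of these values defines a pattern $T$ with $A=A_z=\{j\}$, in which the
sets of all other symbols are empty. It has $\ell(T)=1$ and $\omega_C(T)=q^{-|U|+d(z)}$.
One of these patterns holds whenever $W_C>0$. Lemma \ref{mainlemma} now gives
\[
t(C,w_0)\le m\cdot q^{|U|-d(z)-1}\cdot(1+o(1))\,q^{-|U|+d(z)}\,m^{-1}=\frac{1+o(1)}q .
\]

{\bf [Choosing the kernel]}
Up to isomorphism and isolated vertices, there are finitely many systems with at most $Q$ edges.
Fix an odd $m$ so large that Lemma \ref{kernel} applies, and that $t(C,w_0)\le\delta$ for every
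peelable $C$ with at most $Q$ edges which contains the standard diamond.
Let $w$ be obtained from $w_0$ by Lemma \ref{symm}. Its mass is at least $10^{-3}$.
If $C$ is as in the theorem, then it contains a diamond by Lemma \ref{reduce}(b).
A cyclic permutation of the parts makes this diamond standard, so $t(C,w)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
{\bf [Construction]}
Put $k:=R^2$, $q:=6R+1$ and $L:=kq$. Here $q$ need not be prime.
Let $\Omega_1=\Omega_2:=\Z_q^{[k]\times[L]}$, and let $\Omega_3$ consist of all
$\bz=(j_1,\dots,j_k,\gamma)$ with $j_a\in[L]$ and $\gamma\in\Omega_1$.
Each $\bz$ acts as an involution by
\[
(\bz\bx)_{a,i}:=
\begin{cases}
\bx_{a,i}&\mbox{if }i=j_a,\\
\gamma_{a,i}-\bx_{a,i}&\mbox{if }i\ne j_a.
\end{cases}
\]
Fix $f:\Z_q\to\{-1,1\}$ with $f(0)=1$ and $f(-s)=-f(s)$ for $s\ne0$.
For a pair $(\bx,\by)$, let $N_a$ be the number of $i$ with $\bx_{a,i}=\by_{a,i}$, and put
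\[
P_a:=\prod_{i\in[L]}f(\bx_{a,i}-\by_{a,i}),\qquad P:=\sum_{a\in[k]}P_a,\qquad
\rho:=q^{kL}\,\Prob_\bz[\bz\bx=\by]=\prod_{a\in[k]}\frac{N_a}k .
\]
Then
\[
w_1(\bx,\by,\bz):=\frac{q^{kL}}{60}\,\one[\by=\bz\bx]\,
\one[\rho(\bx,\by)\le60]\,\one[P(\bx,\by)\ge R]
\]
is a kernel, and its size is $L^kq^{kL}=\exp(O(R^5\log R))$.

\smallskip
{\bf [Estimating the mass]}
Take $\bx$ and $\bz$ at random, and let $\by=\bz\bx$. Given $j_1,\dots,j_k$, the vector $\bx-\by$
vanishes at the positions $(a,j_a)$, and its other coordinates are independent and uniform.
Hence $\Ex\rho\le(1+1/k)^k<3$, and so $\Prob[\rho>60]\le1/20$.
The $P_a$ are independent signs with nonnegative means. Since $R=\sqrt k$, the central limit
theorem gives $\Prob[P\ge R]\ge1/7$ for large $R$.
The mass of $w_1$ is therefore at least $(1/7-1/20)/60>1/700$.

\smallskip
{\bf [Counting diamonds]}
Let $D$ be the standard diamond. Averaging over $\bu,\bu'$ and then over $\by,\by'$, we obtain
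\[
t(D,w_1)\le\Prob_{\bx,\bx',\bz}\big[P(\bx,\bz\bx')\ge R\mbox{ and }P(\bx',\bz\bx)\ge R\big].
\]
The vectors $\bx-\bz\bx'$ and $\bx'-\bz\bx$ are opposite at the positions $(a,j_a)$ and equal
elsewhere. Thus $P_a(\bx,\bz\bx')+P_a(\bx',\bz\bx)=0$ unless $\bx_{a,j_a}=\bx'_{a,j_a}$.
The event above forces this equality for at least $R$ values of $a$. Hence
\[
t(D,w_1)\le\binom kRq^{-R}\le\Big(\frac{3R}q\Big)^R\le2^{-R}.
\]
An application of Lemma \ref{symm} to $w_1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $R:=\lfloor c_1(\log n/\log\log n)^{1/5}\rfloor$, with $c_1>0$ so small that the kernel $w$ of
Theorem \ref{main}(ii) has size at most $\sqrt n$.
Lemma \ref{pack}, with $e=4$ and $\mu=700^{-3}$, gives an absolute constant $\varepsilon$.
With probability at least $\varepsilon$, the system ${\bf G}(n,w)$ has at least $\varepsilon n^2$
edge-disjoint $(7,4)$-configurations.

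By (\ref{first}), the expected number of diamonds is at most $3\cdot2^{-R}n^3$.
By Lemma \ref{reduce}(a), every other $(7,4)$-configuration $C$ is of the form (\ref{diamond}) with
$u=u'$, and has six vertices. Three of its edges form a peelable system, so
$t(C,w)\le\max w\le\sqrt n$. The expected number of these is thus at most $n^{5/2}$.
By Markov's inequality, with probability at least $1-\varepsilon/2$ there are at most
\[
\frac2\varepsilon\big(3\cdot2^{-R}n^3+n^{5/2}\big)
\]
configurations of the two kinds together. Some outcome has both properties, and the theorem
follows for a small enough $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $\varepsilon$ from Lemma \ref{pack} with $\mu=10^{-3}$. It depends only on $e$.
Given $Q$ and $\eta$, let $w$ be the kernel of Theorem \ref{main}(i) with
$\delta:=2^{-Q-1}\varepsilon\eta$. For large $n$, the bound in Lemma \ref{see} is at most
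$\varepsilon\eta$. Condition ${\bf G}(n,w)$ on containing at least $\varepsilon n^2$ edge-disjoint
$(e+3,e)$-configurations. By Lemma \ref{pack} this event has probability at least $\varepsilon$.
The conditional distribution therefore satisfies both (i) and (ii).
\end{proof}

\end{document}
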